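\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf The small dispersion limit for dissipative Benjamin--Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\K{\mathbb{K}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\def\pv{\mathop{\rm pv}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, We study the limit $\delta\to0$ in the equations
$u_t+\delta\H u_{xx}+\eps|D|^\alpha u+uu_x=0$, $0<\alpha\le2$, on the line and on the circle, for large data and past the formation of shocks. When $\eps>0$ is fixed and $\alpha<1$, the solutions converge strongly to the entropy solution of the fractal Burgers equation. When $\eps\to0$ and $\delta^\alpha=o(\eps)$, they converge strongly to the entropy solution of Burgers' equation. The exponent is sharp: for $\eps\le\delta^{\alpha+\theta}$, $\theta>0$, smooth solutions lose no energy in the limit and have the same weak limit as the undamped ones. The main tool is a pointwise convexity property of the Bock--Kruskal transformation.

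\section{Introduction, main results and notations}

\subsection{Introduction}

This paper is about real solutions of the dissipative Benjamin--Ono equations
\begin{equation}\label{dBO}\tag{dBO}
u_t+\delta\H u_{xx}+\eps|D|^\alpha u+uu_x=0,\qquad t>0,\ x\in\K,
\end{equation}
when $\delta>0$ is small. Here $\K$ is $\R$ or $\T=\R/2\pi\mathbb Z$, $0<\alpha\le2$, $\eps\ge0$, and $\H$ is the Hilbert transform, so that $\H\partial_x=|D|$. The undamped equation is the internal wave model of \cite{Be,On}, and the case $\alpha=2$ arises in solar physics \cite{ER}.

For fixed coefficients, Vento \cite{Ve} proved global well-posedness in $H^s(\R)$, $s>-\alpha/4$, when $1<\alpha\le2$. He also showed that for $\alpha<1$ the dissipation is too weak to make the flow map $C^2$. For $\alpha=2$ and fixed $\delta$, the limit $\eps\to0$ is treated in \cite{GPWW,Mo,CGH}. We ask which of the two linear terms determines the solution once the nonlinearity dominates both. Taken separately, they give different answers.

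\vskip0.3cm
When $\eps=0$, wave breaking produces oscillations of wavelength $\delta$, and the solutions converge only weakly. Their limit $ZD[u_0]$ is the alternating sum of the branches of the multivalued solution of Burgers' equation. This was proved by Miller and Xu \cite{MX} and Gassot \cite{Ga} for special classes of data, and by G\'erard \cite{Ge2} and M\ae hlen \cite{Ma} for bounded data in $L^2(\R)$ and $L^2(\T)$. In general $ZD[u_0]$ is not a weak solution of Burgers' equation, although iterating $ZD$ over short time steps yields the entropy solution \cite{Ma}.

\vskip0.3cm
When $\delta=0$ we are left with the fractal Burgers equation
\begin{equation}\label{fB}
u_t+\eps|D|^\alpha u+uu_x=0 .
\end{equation}
For $\eps>0$ and $\alpha\ge1$ smooth solutions are global \cite{KNS}, so that for smooth data the limit $\delta\to0$ follows from an $L^2$ estimate. For $\alpha<1$ shocks form \cite{ADV,KNS}, weak solutions are not unique \cite{AA}, and the good notion is Alibaud's entropy solution \cite{Al}. As $\eps\to0$ one recovers Kruzhkov's solution \cite{Kr,Dr}.

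\vskip0.3cm
Limits involving both effects have mostly been studied for the perturbation $\eps u_{xx}-\delta u_{xxx}$. Schonbek \cite{Sc} obtained convergence to a weak solution for $\delta=O(\eps^2)$; see also \cite{KL} and, for data close to a shock, \cite{CEKS}. In that regime the dispersive length is at most comparable to the width of a viscous shock. Perthame and Ryzhik \cite{PR} showed that travelling waves converge in the larger range $\delta=o(\eps)$. For (\ref{dBO}) with $\alpha=2$, formal modulation equations are derived in \cite{MSKK}. We know of no published theorem for (\ref{dBO}) that goes past the breaking time when dispersion dominates inside the shock. For $\alpha<1$ it always does, because the shocks of (\ref{fB}) have zero width.

\vskip0.3cm
A wave of length $\delta$ is damped at the rate $\eps\delta^{-\alpha}$, and we show that this number governs the limit. The difficulty is that (\ref{dBO}) has no maximum principle, and that the energy identity does not control the energy flux. We use instead the change of unknown of Bock and Kruskal \cite{BK}, in the resolvent form given to it by Killip, Laurens and Vi\c san \cite{KLV}. Our main observation is that this transformation is a concave elliptic operator. Its inverse is therefore convex at each point, and its conservation law for the undamped equation becomes an entropy inequality for (\ref{dBO}), for every $\alpha$. A pointwise convex conserved density for KdV appears in \cite{KV}.

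\subsection{Main results}

Smooth data give global smooth solutions of (\ref{dBO}), by Lemma \ref{lem-glob}. In the first two theorems we assume that
\begin{equation}\label{data}
u_{0,n}\in H^\infty(\K)\ \text{is bounded in } L^2\cap L^\infty,\qquad u_{0,n}\rightharpoonup u_0\ \text{in }L^2(\K).
\end{equation}
We write $u_n$ for the solution with coefficients $(\delta_n,\eps_n)$ and datum $u_{0,n}$.

\begin{theorem}\label{th1}
Let $0<\alpha<1$, $\eps_n=\eps>0$ and $\delta_n\to0$. Let $u$ be the entropy solution of (\ref{fB}) with datum $u_0$. Then $u_n\to u$ in $L^2_{loc}([0,\infty)\times\K)$, and $u_n(t)\rightharpoonup u(t)$ in $L^2(\K)$ for every $t\ge0$.
\end{theorem}

\begin{theorem}\label{th2}
Let $0<\alpha\le2$, $\eps_n\to0$ and $\delta_n^\alpha/\eps_n\to0$. Let $u$ be the entropy solution of $u_t+uu_x=0$ with datum $u_0$. Then $u_n\to u$ in $L^p_{loc}([0,\infty)\times\K)$ for $1\le p<2$, and also for $p=2$ if $\K=\R$. Moreover $u_n(t)\rightharpoonup u(t)$ in $L^2(\K)$ for every $t\ge0$.
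\end{theorem}

\begin{remark}
In Theorem \ref{th1}, suppose that $\K=\T$ and that the data converge strongly in $L^2$. The monotone functions $\|u_n(t)\|_{L^2}$ then converge locally uniformly to the continuous function $\|u(t)\|_{L^2}$. Hence $u_n\to u$ in $C([0,T];L^2(\T))$, and
$$2\eps\int_0^t\||D|^{\alpha/2}u_n\|_{L^2}^2\,dt'\longrightarrow\|u_0\|_{L^2}^2-\|u(t)\|_{L^2}^2 .$$
The right-hand side includes the energy lost in the shocks of $u$.
\end{remark}

\begin{remark}
By scaling, these theorems describe long waves for the equation of \cite{Ve}, where $\delta=\eps=1$. Theorem \ref{th1} applies to the data $\lambda^{1-\alpha}u_0(x/\lambda)$ on times of order $\lambda^\alpha$, $\lambda\to\infty$. For $1<\alpha\le2$, Theorem \ref{th2} applies to the data $u_0(x/\lambda)$ on times of order $\lambda$.
\end{remark}

On the other side of the threshold the dissipation has no effect on the limit.

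\begin{theorem}\label{th3}
Let $0<\alpha\le2$, $\delta_n\to0$ and $\eps_n\le\delta_n^{\alpha+\theta}$ for some $\theta>0$. Let $u_n$ be the solutions with a fixed datum $u_0\in H^\infty(\K)$. Then for every $t\ge0$,
$$\|u_n(t)\|_{L^2}\to\|u_0\|_{L^2}\qquad\text{and}\qquad u_n(t)\rightharpoonup ZD[u_0](t)\ \text{in }L^2(\K).$$
\end{theorem}

Thus for $\eps=\delta^\beta$ the limit is the entropy solution if $0<\beta<\alpha$, and it is $ZD[u_0]$ if $\beta>\alpha$. On the circle, the condition in Theorem \ref{th2} cannot be weakened at all.

\begin{theorem}\label{th4}
Let $\K=\T$, $0<\alpha\le2$, $\delta_n\to0$ and $\eps_n=O(\delta_n^\alpha)$. The data $\cos(\lfloor1/\delta_n\rfloor x)$ satisfy (\ref{data}) with $u_0=0$, but $\liminf\|u_n\|_{L^1((0,T)\times\T)}>0$ for every $T>0$.
\end{theorem}

\begin{remark}
For a fixed datum, we do not identify the limit in the window $\delta^{\alpha+o(1)}\le\eps\le C\delta^\alpha$.
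\end{remark}

Section \ref{sec-apriori} contains a priori estimates. The entropy inequality is proved in Section \ref{sec-ent}, and Theorems \ref{th1} and \ref{th2} in Section \ref{sec-main}. Section \ref{sec-weak} deals with Theorems \ref{th3} and \ref{th4}. In the Appendix we show that a single entropy inequality gives uniqueness for (\ref{fB}).

\subsection{Notations}

Functions on $\T$ are viewed as periodic functions on $\R$. We write $\|\cdot\|_p$ for the norm of $L^p(\K)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\K)$. Integrals without a domain are over $\K$. The notation $X\lesssim Y$ means $X\le CY$, and $\M$ is the Hardy--Littlewood maximal operator. We set $D=-i\partial_x$. The projector on the frequencies $\xi\ge0$ is $\Pi$, and $L^2_+=\Pi L^2$.

The operator $S(t)=e^{-t|D|^\alpha}$ is the convolution with a probability measure. For $\ell>0$ we put
$$f_\ell=e^{-\ell|D|}f=p_\ell*f,\qquad p_\ell(x)=\frac{\ell}{\pi(x^2+\ell^2)} .$$
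For real $f,g$,
\begin{equation}\label{kernel}
\begin{aligned}
|D|f(x)&=\frac1\pi\pv\int_\R\frac{f(x)-f(y)}{(x-y)^2}\,dy,\\
\langle|D|f,g\rangle&=\frac1{2\pi}\int_\K\int_\R\frac{(f(x)-f(y))(g(x)-g(y))}{(x-y)^2}\,dy\,dx .
\end{aligned}
\end{equation}
For $s<\kappa$ we use the entropy pair
$$\eta_\kappa(s)=\frac{\kappa}{\kappa-s},\qquad q_\kappa=\kappa(\eta_\kappa-1-\log\eta_\kappa),\qquad q_\kappa'(s)=s\eta_\kappa'(s).$$

The map $u\mapsto-u(t,-x)$ preserves entropy solutions of (\ref{fB}) and changes the sign of the dispersion. From now on we therefore work with
\begin{equation}\label{eq}
u_t=\tfrac h2|D|u_x-uu_x-\eps|D|^\alpha u,\qquad h=2\delta .
\end{equation}

\section{A priori estimates}\label{sec-apriori}

The classical energy method (see \cite{Io}) gives a unique local solution of (\ref{eq}) for data in $H^\infty$. It persists as long as its $H^2$ norm stays bounded, and it satisfies
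\begin{equation}\label{energy}
\|u(t)\|_2^2+2\eps\int_0^t\||D|^{\alpha/2}u\|_2^2\,dt'=\|u(0)\|_2^2 .
\end{equation}

We recall the Lax pair \cite{BK,Na} in the form used in \cite{KLV}. On $L^2_+$, let
$$L_uf=hDf-\Pi(uf),\qquad B_uf=-ihf_{xx}-2\partial_x\Pi(uf)+2(\Pi u_x)f .$$
The operator $L_u$ is self-adjoint and $B_u$ is skew-symmetric. When $\eps=0$,
\begin{equation}\label{lax}
2\partial_tL_u=[B_u,L_u],\qquad 2\partial_t\Pi u=B_u\Pi u .
\end{equation}
In that case the operators $L_{u(t)}$ are unitarily equivalent, and the quantities $E_k(u)=\|L_u^k\Pi u\|_2^2$ are conserved.

\begin{lemma}\label{lem-Ek}
Let $k\ge2$ be an integer, $s=k+\alpha/2$ and $\gamma=\eps h^{-\alpha}$. With constants depending only on $k$ and $\alpha$,
\begin{equation}\label{Ek1}
E_k\lesssim\|(hD)^ku\|_2^2+\|u\|_{2k+2}^{2k+2},\qquad \|(hD)^ku\|_2^2\lesssim E_k+\|u\|_{2k+2}^{2k+2},
\end{equation}
and smooth solutions of (\ref{eq}) satisfy
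\begin{equation}\label{Ek2}
\frac{d}{dt}E_k+\frac\gamma2\|(h|D|)^su\|_2^2\le C\gamma\|u\|_{2s+2}^{2s+2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L_u^k\Pi u=a+b$ with $a=(hD)^k\Pi u$. Then $b$ is a linear combination of monomials
$$\Pi\big((hD)^{j_1}u\ \Pi\big((hD)^{j_2}u\cdots\Pi(hD)^{j_m}u\big)\big),\qquad m\ge2,$$
of weight $\sum(j_i+1)=k+1$. For $r\ge k$ put $p=2r+2$, $X=\|(h|D|)^ru\|_2$ and $Y=\|u\|_p^{r+1}$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|(h|D|)^\sigma u\|_{p/(\sigma+1)}\lesssim X^{\frac\sigma r}\,Y^{\frac{\sigma+1}{r+1}-\frac\sigma r},\qquad0\le\sigma\le r,
\end{equation}
and the exponent of $Y$ is positive if $\sigma<r$. Consider a monomial of weight $W<p$ whose factors have order at most $r$, not all equal to $r$. By H\"older's inequality and the boundedness of $\Pi$, its norm in $L^{p/W}$ is $\lesssim X^\theta Y^{W/(r+1)-\theta}$ for some $0\le\theta<W/(r+1)$. Taking $r=k$ and using Young's inequality, we get (\ref{Ek1}).

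Now take $r=s$. Let $b'$ be the derivative of $b$ with respect to $u$ in the direction $(h|D|)^\alpha u$. Since $E_k$ is conserved for $\eps=0$,
$$\frac d{dt}E_k=-\gamma X^2-2\gamma\Re\langle b,(h|D|)^\alpha a\rangle-2\gamma\Re\langle a+b,b'\rangle .$$
The monomials in $b'$ have weight $k+1+\alpha$ and orders at most $k-1+\alpha\le s$. We estimate them in $L^{p/(k+1+\alpha)}$, and $a+b$ in the dual space $L^{p/(k+1)}$. The middle scalar product is at most
$$X\|(h|D|)^{\alpha/2}b\|_2\lesssim X\|b\|_{p/(k+1)}^{1-\alpha/2}\|hDb\|_{p/(k+2)}^{\alpha/2}.$$
So both scalar products are bounded by sums of terms $X^\theta Y^{2-\theta}$ with $\theta<2$. Young's inequality gives (\ref{Ek2}).
\end{proof}

\begin{lemma}\label{lem-glob}
Solutions with data in $H^\infty$ are global, and $\|u(t)\|_{H^2}^2\le C(1+\eps t)$. The constant depends only on $\alpha$ and on upper bounds for $\|u(0)\|_{H^2}$, $h$ and $1/h$.
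\end{lemma}

\begin{proof}
We have $\|u\|_{2r+2}^{2r+2}\lesssim\|u\|_2^{2r+1}\|u\|_{H^r}$. With (\ref{energy}) and Lemma \ref{lem-Ek} for $k=2$, this gives $\frac d{dt}E_2\le C\eps$ and $\|u\|_{H^2}^2\le C(1+E_2)$.
\end{proof}

The next lemma replaces the maximum principle. Let
$$\Lambda(u)=-\inf{\rm spec}\,L_u=\sup\Big\{\int u|f|^2-h\langle Df,f\rangle:\ f\in H^1\cap L^2_+,\ \|f\|_2=1\Big\}.$$

\begin{lemma}\label{lem-max}
Smooth solutions of (\ref{eq}) satisfy $\Lambda(u(t))\le\sup_xu(0,x)$.
\end{lemma}

\begin{proof}
The functional $\Lambda$ is convex, translation invariant and $1$-Lipschitz on $L^\infty$, and $\Lambda(u)\le\sup u$. By Jensen's inequality, $\Lambda(S(\tau)v)\le\Lambda(v)$. Fix $t$, and let $v$ solve the undamped equation with $v(0)=u(t)$. Then $u(t+\tau)=S(\eps\tau)v(\tau)+o(\tau)$ in $L^\infty$ as $\tau\downarrow0$. Therefore
$$\Lambda(u(t+\tau))\le\Lambda(v(\tau))+o(\tau)=\Lambda(u(t))+o(\tau),$$
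and the continuous function $\Lambda(u(t))$ is nonincreasing.
\end{proof}

\section{Entropy estimates}\label{sec-ent}

In this section $A\ge1$, $0<h\le1$, and $u\in H^\infty(\K)$ is real with
\begin{equation}\label{class}
\|u\|_2\le A,\qquad\Lambda(u)\le A .
\end{equation}

\subsection{The Bock--Kruskal transformation}

For $\kappa>A$ set $m=(L_u+\kappa)^{-1}\Pi u$ and $M=1+m$. The function $m\in H^\infty$ depends smoothly on $u$, and
\begin{equation}\label{meq}
\Pi(uM)=hDM+\kappa m .
\end{equation}
Let $c=1$ if $\K=\R$, and let $c$ be the mean value of $M$ if $\K=\T$. On the circle $M=\kappa(L_u+\kappa)^{-1}1$, so in both cases $0<c\le\kappa/(\kappa-A)$. We define
$$\rho=|M|^2/c .$$
The identity (\ref{BK}) below is obtained in \cite{KLV} for $\kappa$ large in terms of a Sobolev norm of $u$. We need it for $\kappa$ independent of $h$.

\begin{lemma}\label{lem-BK}
The function $\rho$ is positive, $w=\log\rho$ belongs to $H^\infty$, and
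\begin{equation}\label{BK}
u=F(w):=\kappa(1-e^{-w})+\frac h2\big(|D|w+e^{-w}|D|e^w\big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{meq}), $uM=hDM+\kappa m+\nu$, where $\nu$ has only negative frequencies. Multiplying by $\overline M$ we find
$$(u-\kappa)|M|^2-h\Im(\overline MM_x)-\tfrac h2|D||M|^2=\nu\overline M-\kappa\overline M+\tfrac h2(D-|D|)|M|^2 .$$
The left-hand side is real and the right-hand side has no positive frequencies. So both are constant, and the constant is $-\kappa c$:
\begin{equation}\label{id}
(\kappa-u)|M|^2+h\Im(\overline MM_x)+\tfrac h2|D||M|^2=\kappa c .
\end{equation}
At a real zero of $M$ the left-hand side would be nonpositive, by (\ref{kernel}). Hence $M$ has no real zero.

The same holds for the potentials $\theta u$, $0\le\theta\le1$, since $\Lambda(\theta u)\le A$. For $\theta=0$ we have $M=1$, so by continuity $M$ has winding number zero. Its holomorphic extension to the upper half-plane therefore has no zero, and $\log M\in H^\infty\cap L^2_+$. It follows that
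$$\Im(\overline MM_x)=|M|^2\,|D|\log|M| .$$
Dividing (\ref{id}) by $|M|^2$ gives (\ref{BK}).
\end{proof}

\begin{lemma}\label{lem-poisson}
For every $\ell>0$,
$$u_\ell\le A+\frac h{2\ell},\qquad\Big(\kappa-A-\frac h{2\ell}\Big)\rho_\ell\le\kappa .$$
\end{lemma}

\begin{proof}
Fix $x_0$. Let $\omega(x)=(x-x_0+i\ell)^{-1}$ on the line, and $\omega(x)=(1-e^{-\ell+i(x-x_0)})^{-1}$ on the circle. Then $\omega\in L^2_+$, and $|\omega|^2$ is a multiple of the Poisson kernel of $\K$ centred at $x_0$. A direct computation gives
$$\Im(\overline\omega\omega_x)-\tfrac12|D||\omega|^2=\beta|\omega|^2,$$
with $\beta=1/(2\ell)$ on the line and $\beta=1/(e^{2\ell}-1)\le1/(2\ell)$ on the circle. The first claim is now the inequality $\langle L_u\omega,\omega\rangle\ge-A\|\omega\|_2^2$. For the second we take $f=M\omega$ and use (\ref{id}):
\begin{align*}
-A\|f\|_2^2\le\langle L_uf,f\rangle
&=\int|\omega|^2\big(h\Im(\overline MM_x)-u|M|^2\big)+h|M|^2\Im(\overline\omega\omega_x)\\
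&=\int|\omega|^2\big(\kappa c-\kappa|M|^2+h\beta|M|^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Estimates at a fixed time}

For the rest of Section \ref{sec-ent}, $\kappa\ge A+2$, and constants depend only on $A$ and $\kappa$. By Lemma \ref{lem-poisson},
\begin{equation}\label{sup}
u_\ell\le A+1,\qquad0<\rho_\ell\le\kappa\qquad\text{for }\ell\ge h .
\end{equation}
We rewrite (\ref{BK}) as
\begin{equation}\label{BK2}
u=\kappa(1-1/\rho)+h|D|w-N,
\end{equation}
where
$$N(x)=\frac h{2\pi}\int_\R\frac{e^{w(y)-w(x)}-1-(w(y)-w(x))}{(x-y)^2}\,dy\ge0 .$$
We also introduce
$$\Theta(x)=\int_\R p_\ell(y)\big(\cosh(w(x+y)-w(x))-1\big)\,dy\ge0 .$$
The next lemma will show that $\rho$ is close to $\eta_\kappa(u)$ when $u$ varies slowly at the scale $h$.

\begin{lemma}\label{lem-static}
We have $\|\rho-1\|_2+\|w\|_2+\|w\|_4\lesssim1$. Moreover, for every $\ell>0$,
\begin{equation}\label{static}
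\int\big(\Theta+\rho N_\ell\big)\lesssim\|u-u_\ell\|_2+h/\ell .
\end{equation}
\end{lemma}

\begin{proof}
Symmetrizing in $(x,y)$ and using (\ref{kernel}), we get $\frac h2\langle|D|\rho,1-1/\rho\rangle=\int N$. Multiplying (\ref{BK}) by $\rho-1$ thus gives
\begin{equation}\label{test}
\int u(\rho-1)=\kappa\int\frac{(\rho-1)^2}\rho+\frac h2\langle|D|w,\rho-1\rangle+\int N .
\end{equation}
Let $g=\sqrt\rho-1$. We have $g^2\le(\rho-1)^2/\rho$, and $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ for $a,b>0$. So the right-hand side of (\ref{test}) controls $\|g\|_2^2+h\langle|D|g,g\rangle$.

Split $\K$ into intervals $I$ of length between $h/2$ and $h$. By (\ref{sup}) with $\ell=h$, we have $\int_Ig^2\lesssim h$. The Gagliardo--Nirenberg inequality on $I$ reads
$$\int_Ig^4\lesssim\Big(\frac1h\int_Ig^2\Big)\Big(\int_Ig^2+h\int_I\int_I\frac{(g(x)-g(y))^2}{(x-y)^2}\,dx\,dy\Big).$$
Summing over $I$ and using $\rho-1=g^2+2g$, we obtain
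$$\|\rho-1\|_2^2\lesssim\int u(\rho-1)\le A\|\rho-1\|_2 .$$
Hence $\|\rho-1\|_2\lesssim1$. Then (\ref{test}) bounds $\int(\rho-1)^2/\rho=2\int(\cosh w-1)$, which gives the bounds on $w$.

Next, multiply (\ref{BK2}) by $\rho_\ell-1$, integrate, and subtract the result from (\ref{test}). Another symmetrization shows that $\int(1-1/\rho)(\rho-\rho_\ell)=\int\Theta$. We obtain
$$\kappa\int\Theta+\int\rho N_\ell+\frac h2\langle|D|w,\rho-1\rangle=\int(u-u_\ell)(\rho-1)+h\langle w,|D|(\rho-1)_\ell\rangle .$$
The third term on the left is nonnegative, and (\ref{static}) follows.
\end{proof}

\subsection{The entropy inequality}

\begin{proposition}\label{prop-ent}
Let $u$ be a smooth solution of (\ref{eq}) that satisfies (\ref{class}) at all times. For $\ell\ge2h$ there is a function $R$ with $\|R(t)\|_2\lesssim h/\ell$ such that
\begin{equation}\label{ent}
\partial_t\rho_\ell+\kappa\,\partial_x(\rho-1-w)_\ell+\eps|D|^\alpha\rho_\ell\le\partial_xR .
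\end{equation}
\end{proposition}

\begin{proof}
{\it The undamped part.} If $\eps=0$, (\ref{lax}) gives $2m_t=B_um$. By (\ref{meq}) this reads
$$2M_t=ihM_{xx}-2\kappa M_x+2(\Pi u_x)M .$$
In particular $c$ is constant in time. Using (\ref{id}), we get
$$2\partial_t|M|^2=-2h\partial_x\Im(\overline MM_x)-2\kappa\partial_x|M|^2+2u_x|M|^2=(h|D|-2u)\partial_x|M|^2 .$$
For general $\eps$, the chain rule therefore gives
\begin{equation}\label{rhot}
\rho_t=\tfrac h2|D|\rho_x-u\rho_x+\eps\rho z,
\end{equation}
where $z\in H^\infty$ is the derivative of the map $u\mapsto w$ in the direction $-|D|^\alpha u$.

{\it The dissipative part.} By (\ref{kernel}),
$$F(w)(x)=\kappa(1-e^{-w(x)})+\frac h{2\pi}\pv\int_\R\frac{\phi(w(x)-w(y))}{(x-y)^2}\,dy,\qquad\phi(s)=s+1-e^{-s}.$$
The function $\phi$ is increasing and concave. The derivative of $F$ at $w$ is
$$\A f(x)=\kappa e^{-w(x)}f(x)+\frac h{2\pi}\pv\int_\R\phi'(w(x)-w(y))\frac{f(x)-f(y)}{(x-y)^2}\,dy .$$
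If $f\in H^\infty$ and $\A f\ge0$, then $f\ge0$, because $\A f$ is negative at a negative minimum of $f$. By concavity, $F(\tilde w)-F(w)\le\A(\tilde w-w)$ pointwise.

We apply this inequality to the translates $\tilde w$ of $w$ and average against the kernel of $S(\tau)$. Since $F$ commutes with translations, we get
$$S(\tau)u-u\le\A(S(\tau)w-w).$$
Dividing by $\tau$ and letting $\tau\to0$ gives $-|D|^\alpha u\le\A(-|D|^\alpha w)$. On the other hand $\A z=-|D|^\alpha u$, so $z\le-|D|^\alpha w$. Finally, $e^{S(\tau)w}\le S(\tau)e^w$ gives $-\rho|D|^\alpha w\le-|D|^\alpha\rho$. Altogether
\begin{equation}\label{convex}
\rho z\le-|D|^\alpha\rho .
\end{equation}

{\it The flux.} Put $f=\Pi\rho_x$ and $g=\Pi w_x$. By (\ref{BK}),
$$u\rho_x=\kappa(\rho-w)_x+\tfrac h2\big(\rho_x|D|w+w_x|D|\rho\big)=\kappa(\rho-w)_x+2h\Im(fg).$$
On $L^2_+$ the Poisson integral is the holomorphic extension, so
$$(fg)_\ell=f_\ell g_\ell=-i\partial_x\int_\ell^\infty f_yg_y\,dy .$$
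Convolving (\ref{rhot}) with $p_\ell$ and using (\ref{convex}), we obtain (\ref{ent}) with
$$R=\tfrac h2|D|\rho_\ell+2h\Re\int_\ell^\infty f_yg_y\,dy .$$
For $y\ge2h$, (\ref{sup}) gives $\|f_y\|_\infty\lesssim y^{-1}\|\rho_{y/2}\|_\infty\lesssim y^{-1}$. Also $\|g_y\|_2\lesssim y^{-1}\|w\|_2$. The bound on $R$ now follows from Lemma \ref{lem-static}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec-main}

Let $\eps=\lim\eps_n$, fix $T>0$, and let $A\ge1$ bound the data in $L^2$ and in $L^\infty$. By (\ref{energy}) and Lemma \ref{lem-max}, $u_n(t)$ satisfies (\ref{class}) for all $t$. The derivatives $\partial_tu_n$ are bounded in $L^\infty_tH^{-2}$. After extracting a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ uniformly on $[0,T]$, where $u$ is weakly continuous and $u(0)=u_0$. We will show that $u$ is the entropy solution, so that the whole sequence converges.

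Choose $\ell_n=\sqrt{h_n}$ if $\eps>0$, and
$$\ell_n=\max\big((h_n\eps_n^{1/\alpha})^{1/2},\ \eps_n^{3/(2\alpha)}\big)\qquad\text{if }\eps=0 .$$
We omit the index $n$ on $h$, $\ell$, $\rho$, $w$, $N$, $\Theta$ and $R$. In both cases $h/\ell\to0$ and $\ell^\alpha/\eps_n\to0$. If $\eps=0$ we also have $\eps_n\ell^{-\alpha/2}\to0$.

Let $v_n=(u_n)_\ell$. Since $1-e^{-s}\le s^{\alpha/2}$ for $s\geq0$, (\ref{energy}) gives
\begin{equation}\label{slow}
\int_0^T\|u_n-v_n\|_2^2\,dt\le\frac{A^2\ell^\alpha}{2\eps_n}\longrightarrow0 .
\end{equation}
By Lemma \ref{lem-poisson}, $v_n\le A+h/(2\ell)$. Hence $u\le A$.

\vskip0.3cm
\noindent{\it Step 1: identification of the entropy pair.} Fix $\kappa\ge A+2$. We claim that
\begin{equation}\label{ident}
\rho_\ell-\eta_\kappa(v_n)\to0,\qquad\kappa(\rho-1-w)_\ell-q_\kappa(v_n)\to0\qquad\text{in }L^2_{loc}([0,T]\times\K).
\end{equation}
By (\ref{static}) and (\ref{slow}), $\Theta$ and $\rho N_\ell$ tend to zero in $L^1((0,T)\times\K)$. Moreover $\|h|D|w_\ell\|_2\lesssim h/\ell$, and pointwise
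$$|w_\ell-w|+|\rho_\ell/\rho-1|+|\rho\,(1/\rho)_\ell-1|\lesssim\Theta+\sqrt\Theta .$$
Convolving (\ref{BK2}) with $p_\ell$ and multiplying by $\rho$, we find
$$(\kappa-v_n)\rho=\kappa\rho\,(1/\rho)_\ell-h\rho|D|w_\ell+\rho N_\ell .$$
As $\rho-1$ is bounded in $L^2$, this shows that $\rho/\eta_\kappa(v_n)\to1$ locally in measure. Since $\eta_\kappa(v_n)\le\kappa$, it follows that (\ref{ident}) holds locally in measure. All terms in (\ref{ident}) are bounded in $L^4_{loc}$, by (\ref{sup}), Lemma \ref{lem-static} and the logarithmic growth of $q_\kappa$. This proves the claim.

\vskip0.3cm
\noindent{\it Step 2: compactness.} If $\eps>0$, then $u_n$ is bounded in $L^2_tH^{\alpha/2}$, and $u_n\to u$ in $L^2_{loc}$ by the Aubin--Lions lemma.

If $\eps=0$ we use compensated compactness \cite{Ta}. We have
$$\|\eps_n|D|^\alpha\rho_\ell\|_{H^{-1}}\lesssim\eps_n\ell^{-\alpha/2}\|\rho-1\|_2\to0 .$$
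The difference of the two sides of (\ref{ent}) is nonnegative and bounded in the sense of distributions, so it is a locally bounded sequence of measures. Thus $\partial_t\rho_\ell+\kappa\partial_x(\rho-1-w)_\ell$ is the sum of such a sequence and of a sequence tending to zero in $H^{-1}_{loc}$. It is also bounded in $W^{-1,4}_{loc}$. By Murat's lemma \cite{Mu} it is precompact in $H^{-1}_{loc}$. By (\ref{ident}), so is $\partial_t\eta_\kappa(v_n)+\partial_xq_\kappa(v_n)$.

Let $(\eta_1,q_1)$ and $(\eta_2,q_2)$ correspond to two different values of $\kappa$. Let $\nu_{t,x}$ be the Young measure of a subsequence of $v_n$. The div--curl lemma gives $\iint Q(a,b)\,d\nu_{t,x}(a)\,d\nu_{t,x}(b)=0$ almost everywhere, where
\begin{align*}
Q(a,b)&=(\eta_1(b)-\eta_1(a))(q_2(b)-q_2(a))-(\eta_2(b)-\eta_2(a))(q_1(b)-q_1(a))\\
&=\frac12\int_a^b\!\!\int_a^b\eta_1'(y)\eta_1'(z)\Big(\frac{\eta_2'}{\eta_1'}(z)-\frac{\eta_2'}{\eta_1'}(y)\Big)(z-y)\,dy\,dz .
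\end{align*}
The ratio $\eta_2'/\eta_1'$ is strictly monotone, so $Q$ has a fixed strict sign for $a\ne b$. Hence $\nu_{t,x}$ is a Dirac mass. By (\ref{slow}), $u_n\to u$ in $L^p_{loc}$ for $p<2$.

In both cases we can pass to the limit in (\ref{ent}). For every $\kappa\ge A+2$,
\begin{equation}\label{limit}
\partial_t\eta_\kappa(u)+\partial_xq_\kappa(u)+\eps|D|^\alpha\eta_\kappa(u)\le0 .
\end{equation}

\noindent{\it Step 3: the limit is a weak solution.} This is clear if $\eps>0$. If $\eps=0$, we may assume that $u_n^2\rightharpoonup u^2+\mu$, where $\mu\ge0$ is a finite measure on $(0,T)\times\K$. Then
$$u_t+\tfrac12(u^2)_x=-\tfrac12\mu_x .$$
As $\kappa\to\infty$ we have $\kappa(\eta_\kappa(u)-1)\to u$ and $\kappa q_\kappa(u)\to u^2/2$. For $\kappa\ge2A$ these functions are dominated by $2|u|$ and $2u^2$. So (\ref{limit}) implies $u_t+\frac12(u^2)_x\le0$, that is, $\mu_x\ge0$. On the circle this forces $\mu_x=0$. On the line it forces $\mu=0$, because $\mu$ is finite, and then $u_n\to u$ in $L^2_{loc}$.

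\vskip0.3cm
\noindent{\it Step 4: conclusion.} We have shown that $u$ is a weakly continuous weak solution of (\ref{fB}) with $u\le A$, and that it satisfies (\ref{limit}). If $\eps>0$, it lies in $L^2_tH^{\alpha/2}$. The entropy solution has the same properties, which it inherits from its viscous approximations \cite{Kr,Al,KU}. By Theorem \ref{th-uniq} the two solutions coincide. \qed

\section{Results for weak dissipation}\label{sec-weak}

\subsection{The case $\eps\le\delta^{\alpha+\theta}$}

We first show that under (\ref{class}) the energies $E_k$ are coercive, uniformly in $h$. Put
$$\N_k(u)=\|(hD)^ku\|_2^2+\|u\|_{2k+2}^{2k+2}.$$

\begin{lemma}\label{lem-coer}
Let $k\ge2$ and $0<h\le1$. If $u$ satisfies (\ref{class}), then $\N_k(u)\le C(1+E_k(u))$, where $C$ depends only on $k$ and $A$.
\end{lemma}

\begin{proof}
Let $f=\Pi u$ and $\kappa\ge4A$, and write $m^\kappa=(L_u+\kappa)^{-1}f$. Lemma \ref{lem-poisson} with $\ell=2h/\kappa$ gives
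\begin{equation}\label{locm}
\int_I|m^\kappa|^2\lesssim h/\kappa\qquad\text{for every interval $I$ with }|I|\le h/\kappa,
\end{equation}
with an absolute constant. By partial fractions,
$$f=g^\kappa+\sum_{j=1}^{k+1}c_j\,\kappa\,m^{j\kappa},\qquad g^\kappa=\prod_{j=1}^{k+1}\frac{L_u}{L_u+j\kappa}\,f,$$
where the $c_j$ depend only on $k$.

Let $\vartheta>0$ be small and let $K\ge K_0=4A\vartheta^{-2}$ be dyadic. Suppose that $K\le|f(x)|<2K$. Take $\kappa=\vartheta^2K$, and let $I$ be the interval of length $\vartheta h/K$ centred at $x$. The Sobolev inequality on $I$ and (\ref{locm}) give
\begin{align*}
K&\lesssim\frac1{|I|}\int_I|f|+|I|^{k-1}\int_I|D^kf|\\
&\lesssim\vartheta^{1/2}K+\M g^\kappa(x)+\vartheta^kK^{-k}\M\big((hD)^kf\big)(x).
\end{align*}
The first term is absorbed if $\vartheta$ is small. We multiply by $K^k$, square, integrate over the level set, and sum over $K$. The maximal theorem yields
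$$\|f\|_{2k+2}^{2k+2}\lesssim K_0^{2k}A^2+\sum_{K\ge K_0}K^{2k}\|g^{\vartheta^2K}\|_2^2+\vartheta^{2k}\|(hD)^ku\|_2^2 ,$$
with a constant depending only on $k$. For $\lambda\ge-A$ we have $|\lambda/(\lambda+j\kappa)|\lesssim\min(1,|\lambda|/\kappa)$. By the spectral theorem the sum over $K$ is therefore $\lesssim\vartheta^{-4k}E_k$. Since $\|u\|_{2k+2}\lesssim\|f\|_{2k+2}$, we conclude by (\ref{Ek1}) and by taking $\vartheta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We drop the index $n$ and fix $T>0$. We have $\gamma=\eps h^{-\alpha}\le h^\theta$. Choose $k\ge3$ with $4/(k+1)<\theta$. The solution satisfies (\ref{class}) with $A$ depending only on $u_0$, and (\ref{Ek1}) gives $E_k(u_0)\le C_0$ uniformly in $h$.

As long as $E_k\le C_0+1$, Lemma \ref{lem-coer} gives $\N_k\lesssim1$. By (\ref{GN}) with $r=k$ and interpolation, $(h|D|)^\sigma u$ is then bounded in $L^2\cap L^{(k+1)/2}$ for $0\le\sigma\le3$. The inequality $\|g\|_\infty\lesssim h^{-1/q}(\|g\|_q+\|hg_x\|_q)$ gives
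$$\|u\|_\infty+\|(h|D|)^\alpha u\|_\infty\lesssim h^{-2/(k+1)} .$$
By (\ref{Ek2}),
$$\frac d{dt}E_k\le C\gamma\|u\|_\infty^\alpha\N_k\le Ch^{\theta-4/(k+1)}\to0 .$$
So for small $h$ these bounds hold on all of $[0,T]$. In particular
\begin{equation}\label{small}
\sup_{[0,T]}\ \eps\||D|^\alpha u\|_{L^2\cap L^\infty}\longrightarrow0 .
\end{equation}
Together with (\ref{energy}), this proves the first assertion.

For the second we use G\'erard's explicit formulas \cite{Ge1,Ge2} for the flow $\Phi_t$ of (\ref{eq}) with $\eps=0$. On the circle, the Fourier coefficient of $\Phi_tv$ of index $j\ge0$ is the mean value of
$$\big(e^{ith/2}e^{itL_v}\,\Pi e^{-ix}\big)^j\,\Pi v .$$
On the line, for $\Im\zeta>0$,
$$(\Pi\Phi_tv)(\zeta)=\frac1{2\pi i}I_+\big[(G-tL_v-\zeta)^{-1}\Pi v\big].$$
Here $\widehat{Gf}=i\,d\hat f/d\xi$ on $(0,\infty)$, $I_+f=\hat f(0^+)$, and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$. The domain of $G-tL_v$ does not depend on $v$, and on this domain
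$$\Im\langle(G-tL_v)f,f\rangle=-\frac1{4\pi}|I_+f|^2 .$$
So the resolvent and its composition with $I_+$ are bounded on $L^2_+$ by constants depending only on $\Im\zeta$.

Let $\mathcal L$ be a fixed Fourier coefficient on the circle, or the functional $v\mapsto(\Pi v)(\zeta)$ on the line. Duhamel's formula for $e^{itL_v}$ and the resolvent identity show that, for $t\le T$ and $\|v\|_2\le A$,
$$|\mathcal L(\Phi_t\tilde v)-\mathcal L(\Phi_tv)|\le C\|\tilde v-v\|_{L^2\cap L^\infty},$$
with $C$ independent of $h$. We have $u(s+\tau)-\Phi_\tau u(s)=-\tau\eps|D|^\alpha u(s)+o(\tau)$. Hence the continuous function $s\mapsto\mathcal L(\Phi_{t-s}u(s))$ has right Dini derivatives bounded by $C\eps\||D|^\alpha u(s)\|_{L^2\cap L^\infty}$.

By (\ref{small}), $\mathcal L(u(t)-\Phi_tu_0)\to0$. These functionals separate real $L^2$ functions, so $u(t)-\Phi_tu_0\rightharpoonup0$. Finally, $\Phi_tu_0\rightharpoonup ZD[u_0](t)$ by \cite{Ge2,Ma}.
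\end{proof}

\subsection{The case $\eps=O(\delta^\alpha)$}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $k_n=\lfloor1/\delta_n\rfloor$. Then $u_n(t,x)=\tilde u_n(k_nt,k_nx)$, where $\tilde u_n$ solves (\ref{dBO}) on $\T$ with datum $\cos x$ and coefficients
$$\tilde\delta_n=k_n\delta_n\to1,\qquad\tilde\eps_n=\eps_nk_n^{\alpha-1}\lesssim1/k_n .$$
By Lemma \ref{lem-glob}, $\tilde u_n$ is bounded in $H^2$ on the time interval $[0,k_n]$. For $t\le1$ we deduce that $\|u_n(t)\|_\infty\le C$ and, by (\ref{energy}), that $\|u_n(t)\|_2^2\ge\pi-Ct$. So $\|u_n(t)\|_1$ is bounded below on a time interval independent of $n$.
\end{proof}

\appendix
\section{Appendix}

For Burgers' equation, one strictly convex entropy is enough to select the entropy solution. This is due to Panov \cite{Pa} and to De Lellis, Otto and Westdickenberg \cite{DOW}. We need a version for (\ref{fB}) and for solutions that are bounded only from above. From \cite{DOW} we take the idea of testing the entropy inequality with a truncation of a primitive of the solution.

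\begin{theorem}\label{th-uniq}
Assume that $\eps=0$, or that $\eps>0$ and $0<\alpha<1$. Let $\kappa>A>0$ and $u_0\in L^2(\K)$. There is at most one weakly continuous $u:[0,T]\to L^2(\K)$ such that
$$u(0)=u_0,\qquad u\le A,\qquad\eps u\in L^2(0,T;H^{\alpha/2}),$$
and such that (\ref{fB}) and (\ref{limit}) hold in the sense of distributions on $(0,T)\times\K$.
\end{theorem}

\begin{proof}
Let $u,\tilde u$ be two such solutions, and write $\eta=\eta_\kappa$, $q=q_\kappa$.

{\it Setting.} Let $\zeta$ be a smooth probability density supported in $[-r,r]$, $r<1$. With convolutions in $x$, put
$$v=\zeta*\tilde u,\qquad\tau=\tfrac12(\zeta*\tilde u^2-v^2)\ge0,\qquad d=u-v .$$
The functions $v,v_t,v_x,\tau,\tau_x$ are bounded, and $v\le A$. Let $Y_0=k*u_0$, where $k$ is the compactly supported primitive of $\zeta$ minus the Dirac mass at $0$. Then $\|Y_0\|_\infty\lesssim r^{1/2}$. Define
$$Y(t)=S(\eps t)Y_0+\int_0^tS(\eps(t-t'))\big(\tfrac12(u^2-v^2)-\tau\big)\,dt' .$$
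The functions $Y_x$ and $-d$ solve the same linear Cauchy problem, so $Y_x=-d$. Hence $Y\in L^\infty_tH^1$ and $Y_t\in L^\infty_t(L^1+L^2)$, and $Y$ is uniformly continuous.

Let $b(t)=1$ if $\eps=0$, and $b(t)=1+\|Y(t)\|_{C^{(1+\alpha)/2}}$ if $\eps>0$. By Sobolev embedding, $b\in L^2(0,T)$. Fix $\sigma\in(0,1)$ and set
$$Z=\max\Big(0,\ Y-\|Y_0\|_\infty-\sigma-\sigma\int_0^tb\Big),\qquad\Omega_t=\{x:Z(t,x)>0\}.$$
The sets $\Omega_t$ have bounded measure. The derivatives of $Z$ vanish almost everywhere outside $\Omega_t$, and on $\Omega_t$
$$Z_x=-d,\qquad Z_t=\tfrac12(u^2-v^2)-\Sigma,\qquad\Sigma=\sigma b+\tau+\eps|D|^\alpha Y .$$

We claim that $Z=0$. This holds for small $t$. Suppose that $[0,t_0]$ is the largest interval on which it holds, and that $t_0<T$. We work on $(0,t_1)$ with $t_1>t_0$ close to $t_0$, so that $\omega=\sup_{t\le t_1}\|Z(t)\|_\infty$ is small. Constants may depend on $u,\tilde u,r,\sigma$ but not on $t_1$. The symbol $o(1)$ refers to $\omega\to0$.

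{\it Error terms.} Let $V(t)=\int_{\Omega_t}(1+|d|)$. Let $\theta=(1-\alpha)/2$ if $\eps>0$, and $\theta=1/2$ otherwise. We have $\|Z\|_1\le\omega V$ and $\|Z_x\|_1\le V$. Mollifying $g$ at the scale $\sqrt\omega$, we get
\begin{equation}\label{err1}
\Big|\int gZ_x\Big|\le o(1)\|g\|_{C^\theta}V .
\end{equation}
If $\eps>0$, we also have
\begin{equation}\label{err2}
\||D|^\alpha Z\|_1\lesssim\|Z\|_1^{1-\alpha}\|Z_x\|_1^\alpha\le o(1)V ,
\end{equation}
and for $x\in\Omega_t$,
$$Y(x+y)-Y(x)\le b\min\big(\omega,|y|^{(1+\alpha)/2}\big).$$
The integral formula for $|D|^\alpha$ then gives $|D|^\alpha Y\ge-o(1)b$ on $\Omega_t$. So in all cases, for small $\omega$,
\begin{equation}\label{Sig}
\Sigma\ge\sigma b/2\ \text{ on }\Omega_t,\qquad\|\Sigma\|_{C^\theta}\lesssim b .
\end{equation}

{\it Coercive terms.} Introduce
\begin{align*}
e&=\eta(u)-\eta(v)-\eta'(v)d=\frac{\kappa d^2}{(\kappa-u)(\kappa-v)^2},\\
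\Delta&=d\,(q(u)-q(v))-\tfrac12(u^2-v^2)(\eta(u)-\eta(v))\\
&=\frac12\int_v^u\!\!\int_v^u(\eta'(z)-\eta'(y))(z-y)\,dy\,dz .
\end{align*}
Since $v$ is bounded and $u\le A$, we have $1+e\gtrsim1+|d|$. We also have $\Delta\gtrsim\min(d^2,d^4)$. For bounded $d$ this follows from $\eta''>0$. For $u<v-4$ it follows by keeping only $z\in[v-1,v]$ and $y\in[u,v-2]$ in the integral. We can therefore fix $\Gamma\ge1$ such that
\begin{equation}\label{Gam}
\tfrac12d^2-\Gamma\Delta\le\sigma/4 .
\end{equation}

{\it A monotone functional.} Since $\frac12(u^2-v^2)=\frac12d^2+vd$, (\ref{err1}) gives
$$\frac d{dt}\int Z\le\int_{\Omega_t}\big(\tfrac12d^2-\Sigma\big)+o(1)V .$$
We have $\eta(u)\in L^\infty$ and $q(u)\in L^\infty_tL^2$, while $Z,Z_t\in L^1$ and $Z_x\in L^1\cap L^2$. By approximation we may thus test (\ref{limit}) with $Z$ times a nonnegative test function of $t$. We use (\ref{err2}), the boundedness of $\eta(v)_t+q(v)_x$, and then (\ref{err1}) with $g=\Sigma\eta'(v)$. In the sense of distributions in $t$, we obtain
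\begin{align*}
\frac d{dt}\int Z(\eta(u)-\eta(v))&\le\int\big[(\eta(u)-\eta(v))Z_t+(q(u)-q(v))Z_x\big]+o(1)V\\
&=-\int_{\Omega_t}(\Delta+\Sigma e)+\int\Sigma\eta'(v)Z_x+o(1)V\\
&\le-\int_{\Omega_t}(\Delta+\Sigma e)+o(1)bV .
\end{align*}
Let $\mathcal F=\int Z\big(1+\Gamma(\eta(u)-\eta(v))\big)$. By (\ref{Sig}) and (\ref{Gam}), for small $\omega$,
$$\frac{d\mathcal F}{dt}\le-\frac{\sigma b}4\int_{\Omega_t}(1+\Gamma e)+o(1)bV\le0 .$$
So $\mathcal F\le0$ almost everywhere on $(0,t_1)$. But $e\ge0$ and $Zd=-\frac12(Z^2)_x$, so that
$$\mathcal F\ge\int Z+\frac\Gamma2\int Z^2\,\partial_x\eta'(v)\ge\frac12\int Z$$
for small $\omega$. Hence $Z=0$ on $(0,t_1)$. This contradicts the definition of $t_0$ and proves the claim.

{\it Conclusion.} Letting $\sigma\to0$ gives $Y\le\|Y_0\|_\infty\lesssim r^{1/2}$. Letting $r\to0$ then gives
$$W:=\frac12\int_0^tS(\eps(t-t'))(u^2-\tilde u^2)\,dt'\le0 .$$
Exchanging $u$ and $\tilde u$ gives $W\ge0$. Thus $\tilde u-u=W_x=0$.
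\end{proof}

\end{document}
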